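\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Fact}[Prop]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rem}[Prop]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Dc}{\Delta_{\mathrm{conv}}}
\newcommand{\II}{\mathrm{II}}

\begin{document}
\title[Testing the Polynomial Wolff Axioms]{The Polynomial Wolff Axioms Can Be Tested in Bounded Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binyamini and Salant proved that direction-separated $\delta$-tubes satisfy the polynomial Wolff axioms, with no loss in $\delta$ and with constants polynomial in the complexity. For semialgebraic sets, we replace direction separation by a necessary and sufficient condition: the tubes must not concentrate in sets of complexity at most $E_0$, where $E_0$ depends only on the dimension. The tubes may be replaced by arbitrary convex bodies. In $\R^3$ we show that the convex Wolff axioms already imply the polynomial Wolff axioms, again with no loss in $\delta$.
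\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main Results}

A $\delta$-tube is the $\delta$-neighborhood of a unit segment in $\R^n$, where $n\ge2$ and $0<\delta\le1$. A semialgebraic set has complexity at most $E$ if it is a Boolean combination of polynomial inequalities whose degrees add up to at most $E$. Binyamini and Salant \cite{BS} proved that a collection $\T$ of $\delta$-tubes with $\delta$-separated directions satisfies
\begin{equation}\label{eq:pwa}
 \sum_{T\in\T:\ |T\cap S|\ge\lambda|T|}|T|\ \le\ \poly_n(E)\,\lambda^{-n}|S|
\end{equation}
for every such set $S$ and every $0<\lambda\le1$. This settled a conjecture of Guth and Zahl \cite{GZ}, which Katz and Rogers \cite{KR} had proved up to a factor $\delta^{-\varepsilon}$.

We determine which collections satisfy \eqref{eq:pwa}. For a finite collection $\T$ of convex bodies (bounded convex sets with nonempty interior, repetitions allowed), put
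\[
 \Delta_E(\T):=\sup_W\frac1{|W|}\sum_{T\in\T:\ T\subseteq W}|T|,
\]
where $W$ runs over the sets of complexity at most $E$ with $0<|W|<\infty$. Define $\Dc(\T)$ in the same way with $W$ convex.

\begin{Thm}[Main theorem]\label{thm:main}
There is $E_0=E_0(n)$ such that for every finite collection $\T$ of convex bodies in $\R^n$, every semialgebraic $S\subseteq\R^n$ of complexity $E$, and every $0<\lambda\le1$,
\[
 \sum_{T\in\T:\ |T\cap S|\ge\lambda|T|}|T|\ \le\ \poly_n(E)\,\Delta_{E_0}(\T)\,\lambda^{-n}|S|.
\]
\end{Thm}

Conversely, \eqref{eq:pwa} with $E=E_0$ and $\lambda=1$ bounds $\Delta_{E_0}(\T)$. So the hypothesis on $\T$ cannot be weakened, and it covers the direction-separated case. In three dimensions it is enough to test convex sets.

\begin{Thm}\label{thm:three}
For $\delta$-tubes in $\R^3$, Theorem~\ref{thm:main} holds with $\Dc(\T)$ in place of $\Delta_{E_0}(\T)$.
\end{Thm}

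This fails in $\R^4$, by the well-known example of tubes along the lines of the quadric $x_1x_2-x_3x_4=1$. Theorem~\ref{thm:main} comes from the following covering theorem.

\begin{Thm}\label{thm:cover}
Let $S\subseteq\R^n$ be a bounded semialgebraic set of complexity $E$. There are countably many sets $W_i$ of complexity at most $E_0(n)$ such that $\sum_i|W_i|\le\poly_n(E)|S|$ and every convex body contained in $S$ is contained in some $W_i$.
\end{Thm}

The closest earlier results lose a factor $\delta^{-\varepsilon}$. Zahl's discretized Severi theorem \cite{Z18} describes the tubes near a hypersurface in $\R^4$ in terms of flat pieces and quadrics. Wang and Zahl \cite{WZ} bound unions of tubes in $\R^3$ in terms of $\Dc$; we use their theorem for Theorem~\ref{thm:three} only. The Kakeya maximal estimate, now a consequence of \cite{OAI}, gives \eqref{eq:pwa} with such a loss for direction-separated tubes and all measurable $S$. For measurable sets some loss in $\delta$ is unavoidable.

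\begin{Rem}
The theorem of \cite{BS} also covers sets definable in o-minimal structures. We do not prove our results in that generality, because Lemma~\ref{lem:typical} uses algebraicity. We do not determine the least $E_0$ for $n\ge4$, or the best dependence on $E$.
\end{Rem}

\subsection{Overview}

The segments contained in $S$ define vector fields on $S$. Their iterated brackets attach a ball to each typical point, as in Nagel, Stein and Wainger \cite{NSW}. This ball is connected by chains of boundedly many segments, and this forces it to have coordinates that are polynomials of bounded degree. The idea comes from the degree bounds for varieties connected by rational curves, due to Nadel \cite{Na}, Campana \cite{Ca} and Koll\'ar, Miyaoka and Mori \cite{KMM}. We carry it out over a valued field, where we also show that boundedly many brackets suffice, in the spirit of G\'erard and Levelt \cite{GL}.

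Points outside a proportion $K^{-a}$ of $S$ are typical with constants $K^C$. Summing such bounds directly would diverge. We therefore group the balls into clusters whose overlap is bounded independently of $K$. Within each cluster, Taylor approximation as in \cite{KR} reduces the loss to a small power of $K$, and the sum converges. The Jacobian argument of \cite{KR,BS} is used throughout.

\subsection{AI Disclosure}
This paper was written by an AI system.

\section{Preliminaries}

\subsection{Asymptotic growth}

The letters $C,c$ denote positive constants, and $\poly(\cdot)$ denotes a polynomial. They depend only on $n$ unless indicated, and may change from line to line. A set or map is \emph{tame} if it is semialgebraic of complexity at most $\poly(E)$.

\subsection{Semialgebraic sets and unions of tubes}

We use the following standard facts \cite{BPR,vdD}. A fixed first-order formula, applied to tame sets and real parameters, defines a tame set. A point can be chosen in each nonempty fiber of a semialgebraic set by a fixed formula. Tame sets have $\poly(E)$ connected components, and tame maps are analytic off a null set. By the area formula, a tame map $g:B\to S$, with $B,S\subseteq\R^n$, satisfies
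\begin{equation}\label{eq:area}
 \int_B|\det Dg|\le\poly(E)|S|.
\end{equation}

\begin{Fact}[Wongkew \cite{Wo}]\label{fact:wongkew}
If $Y\subseteq[-C,C]^n$ is tame and $0<\rho\le1$, the $\rho$-neighborhood of $\partial Y$ has measure at most $\poly(E)\rho$.
\end{Fact}

\begin{Fact}[Yomdin--Gromov lemma, in the form of \cite{BN}]\label{fact:yg}
A tame set $Y\subseteq[-1,1]^n$ is the union of the images of $\poly_r(E)$ maps $(0,1)^{\dim Y}\to Y$ with $C^r$-norm at most $C_r$.
\end{Fact}

\begin{Fact}[Wang--Zahl \cite{WZ}]\label{fact:wz}
A finite collection $\T$ of $\rho$-tubes in a ball of radius $C$ in $\R^3$ satisfies $\sum_{T\in\T}|T|\le C_\varepsilon\rho^{-\varepsilon}\Dc(\T)\,|\bigcup_{T\in\T}T|$ for every $\varepsilon>0$.
\end{Fact}

This is usually stated for essentially distinct tubes. The general case follows by dyadic pigeonholing on the number of nearly equal tubes.

\subsection{Notation and definitions}

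\begin{Def}
A vector $v$ is \emph{visible} at $x\in S$ if $[x-v,x+v]\subseteq S$. A vector field is visible if it is visible at every point of $S$.
\end{Def}

For a degree $d$, let $\nu:\R^n\to\R^N$, $N=\binom{n+d}{n}$, list the monomials of degree at most $d$. Let $\omega:=\partial_1\nu\wedge\dots\wedge\partial_n\nu$. Matrices act on $\bigwedge^n\R^N$ in the usual way, so $|G\omega|$ is the $n$-dimensional Jacobian of $G\nu$ for a constant matrix $G$.

\begin{Def}
Let $\mathcal B$ be the group of upper triangular $N\times N$ matrices with positive diagonal. We write $G\sim_RG'$ if $G'G^{-1}$ and its inverse have operator norm at most $R$.
\end{Def}

Let $\F$ be a field with a valuation ring $\cO\supseteq\mathbb Q$, maximal ideal $\fm$, and multiplicative valuation $|\cdot|_\cO$. Suppose that $\F$ has commuting derivations $\partial_1,\dots,\partial_n$ and elements $x_1,\dots,x_n$ with $\partial_kx_l=\delta_{kl}$. Then $\nu=\nu(x)\in\F^N$. We identify $\xi\in\F^n$ with the derivation $\sum\xi_l\partial_l$, which acts on vectors coordinatewise. It is \emph{contractive} if $\xi f\in\cO f$ for all $f\in\F$. Brackets and $\cO$-linear combinations of contractive derivations are contractive. For $v\in\F^n$ put
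\[
 X_j(v):=(-Dv)^{j-1}v,\qquad j\ge1.
\]
A \emph{lattice} in an $\F$-vector space is a finitely generated $\cO$-submodule that spans it. By Cramer's rule, any finite generating set contains a basis.

\begin{Def}
Lattices $L\subseteq\F^n$ and $\Lambda\subseteq\F^N$ are \emph{matched} if $L$ consists of contractive derivations, $\nu\in\Lambda$, $L\Lambda\subseteq\Lambda$, and $L=\{\xi:\xi\nu\in\Lambda\}$.
\end{Def}

In this case $L$ preserves $\fm\Lambda$, and $\xi\mapsto\xi\nu$ embeds $L/\fm L$ in $\Lambda/\fm\Lambda$.

\section{Auxiliary Propositions}

We state five propositions, prove them in order, and then deduce the theorems. The first is a lossless relative of \cite[Lemma 2.6]{Z21}.

\begin{Prop}\label{prop:halo}
For $S$ tame and $0<\lambda\le1$, there is a tame set $S^\lambda$ with $|S^\lambda|\le\poly(E)\lambda^{-n}|S|$ that contains every convex body $T$ with $|T\cap S|\ge\lambda|T|$. If $S$ lies in a parallelepiped, then $S^\lambda$ lies in its concentric dilate by $\poly(E)/\lambda$.
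\end{Prop}

The second is the algebraic core of the paper. Given $v_1,\dots,v_n\in\F^n$, call $X_j(v_i)$, for $j\le n$, a \emph{generator} of weight $j$. A \emph{bracket} is an iterated Lie bracket of one or more generators, and its weight is the sum of their weights. We write $X^I$ for a product of $|I|\ge0$ generators.

\begin{Prop}\label{prop:lattice}
There are $d\le k_0$, depending only on $n$, with the following property. Let $v_1,\dots,v_n$ be a basis of $\F^n$ such that all $X_j(v_i)$ are contractive and the characteristic polynomial of each $Dv_i$ has coefficients in $\cO$. Then the $\cO$-span $L$ of all brackets is spanned by those of weight at most $n^2$, and it is matched with
$\Lambda:=\sum_{|I|\le k_0}\cO X^I\nu$.
\end{Prop}

In the remaining propositions $S$ is bounded, open and tame, and $a,b>0$ depend only on $n$. The degree $d$ is that of Proposition~\ref{prop:lattice} unless stated otherwise.

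\begin{Prop}\label{prop:gauge}
For $K\ge2$ there are a tame map $G:S\to\mathcal B$ and a tame set $\Omega_K\subseteq S$ with $|S\setminus\Omega_K|\le\poly(E)K^{-a}|S|$ such that, for every $x\in\Omega_K$, the map $G$ is $C^1$ near $x$ and:
\begin{enumerate}
\item[(i)] $\|\partial_vG(x)\,G(x)^{-1}\|\le K^C$ for all $v$ visible at $x$;
\item[(ii)] $|G(x)\nu(x)|\le K^C$ and $|G(x)\omega(x)|\cdot|\{y\in S:G(y)\sim_2G(x)\}|\ge K^{-C}$.
\end{enumerate}
\end{Prop}

\begin{Prop}\label{prop:three}
Let $n=3$ and $S\subseteq B(0,10)$. With $d=1$, there are two tame maps $G^\pm:S\to\mathcal B$ and a set $\Omega_K$ of the same size and complexity as above, with the following property. If $x\in\Omega_K$ has a visible vector of length at least $1/10$, then both maps are $C^1$ near $x$ and satisfy \textup{(ii)}, and each such vector satisfies \textup{(i)} for at least one of them.
\end{Prop}

A \emph{cluster} is a triple $(A,P,\mu)$, where $A$ is tame, $P:\R^n\to\R^n$ is polynomial of degree at most $d$, $P(A)\subseteq[-1,1]^n$, and $|\det DP|\ge1/\mu>0$ on $A$.

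\begin{Prop}\label{prop:clusters}
There are countable families $\mathcal A_k$ of clusters, $k\ge1$, with
\begin{equation}\label{eq:clusters}
 \sum_{\mathcal A_k}\big(|A|+2^{-bk}\mu\big)\le\poly(E)2^{-ak}|S|,
\end{equation}
such that every convex body $T$ with interior in $S$ satisfies $|T\cap A|\ge|T|/\poly(E,k)$ for some $k$ and some cluster in $\mathcal A_k$. If $n=3$, $S\subseteq B(0,10)$ and only tubes $T$ are considered, one can take $d=1$.
\end{Prop}

\section{Proof of Proposition \ref{prop:halo}}

Let $N_0=\poly(E)$ bound the number of components of the intersection of $S$ with a line. Put $M:=2nN_0/\lambda$ and
\[
 S^\lambda:=\{z-Mu:[z,z+u]\subseteq S\}.
\]
This set is tame, and the statement about parallelepipeds is clear.

Let $|T\cap S|\ge\lambda|T|$ and $y\in T$. For a unit vector $e$, let $R(e)$ be the length of the part of the ray $y+\R_+e$ in $T$, and $m(e)$ the length of its part in $T\cap S$. In polar coordinates,
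\[
 \frac\lambda n\int R^n=\lambda|T|\le|T\cap S|\le\int R^{n-1}m.
\]
So $m\ge\lambda R/n>0$ for some $e$. On that ray $S$ contains a closed segment of length $R/M$ starting at some $y+re$ with $r\le R$. Taking $z=y+re$ and $u=re/M$ shows that $y\in S^\lambda$.

Choose a tame map $u$ on $S^\lambda$ with $y+tu(y)\in S$ for $M\le t\le M+1$. The polynomial $\det(I+tDu(y))$ has degree at most $n$ and equals $1$ at $t=0$. Hence the integral of its absolute value over $[M,M+1]$ is at least $cM^{-n}$. Integrating in $y$ and using \eqref{eq:area} gives $cM^{-n}|S^\lambda|\le\poly(E)|S|$. \qed

\section{Proof of Proposition \ref{prop:lattice}}

For $v\in\F^n$, define a $t$-linear operator on $\F[[t]]$ by
\[
 \sigma_v(t)f=\sum_jt^jH_jf:=\sum_\alpha\frac{t^{|\alpha|}v^\alpha}{\alpha!}\partial^\alpha f .
\]
This is the formal expansion of $f(x+tv(x))$. By the chain rule,
\begin{equation}\label{eq:flow}
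 \sigma_v'(t)=X(t)\sigma_v(t),\qquad X(t):=(I+tDv)^{-1}v=\sum_{j\ge1}t^{j-1}X_j(v).
\end{equation}
Equivalently,
\begin{equation}\label{eq:rec}
 jH_j=\sum_{l=1}^jX_l(v)H_{j-l}.
\end{equation}
Let $L$ now denote the lattice spanned by the brackets of weight at most $n^2$, and consider the condition
\begin{equation}\tag{$*$}
 L\text{ contains all brackets of weight at most }n^2+n.
\end{equation}

\begin{Lem}\label{lem:chain}
For suitable $d$ and $k_0$, the proposition holds whenever $(*)$ does.
\end{Lem}

\begin{proof}
By $(*)$, bracketing with a generator preserves $L$. So $L$ contains all brackets and $[L,L]\subseteq L$. By the Cayley--Hamilton theorem it contains $X_j(v_i)$ for every $j$.

Let $\Lambda_m$ be the $\cO$-span of the vectors $\eta_1\cdots\eta_k\nu$ with $k\le m$ and $\eta_l\in L$. Reordering the factors changes such a vector by an element of $\Lambda_{k-1}$. Thus, for any basis $\xi_1,\dots,\xi_n$ of $L$, the vectors $\xi^\alpha\nu$ with $|\alpha|\le m$ span $\Lambda_m$.

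\smallskip\noindent\emph{Chains of segments.}
Call a product of operators $\sigma_{v_i}(2^kt)^{\pm1}$, $k\ge0$, a \emph{word}. By \eqref{eq:flow} and the Magnus expansion, the coefficient of $t^j$ in $\log\sigma_v(t)$ is $X_j(v)/j$ plus a rational combination of iterated commutators of the $X_l(v)$, $l<j$, of total weight $j$. Hence the logarithm of a word lies in $tL[[t]]$. A word is therefore a ring automorphism that preserves $\cO[[t]]$ and, by conjugation, $L[[t]]$.

Let $\sigma=\sigma_{v_i}$. As $\sigma\nu=\nu(x+tv_i)$ has degree at most $d$ in $t$, \eqref{eq:rec} gives $\sigma\nu\in\Lambda_d[[t]]$. Taylor's formula gives
$\nu=\sum_{j\le d}(-t)^j\sigma^{(j)}\nu/j!$.
By \eqref{eq:flow}, $\sigma^{-1}\sigma^{(j)}$ is a sum of products of at most $j$ elements of $L[[t]]$. So $\sigma^{-1}\nu\in\Lambda_d[[t]]$ as well. Conjugating the factors $\eta_l$, we get $\sigma^{\pm1}\Lambda_m[[t]]\subseteq\Lambda_{m+d}[[t]]$. Thus
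\begin{equation}\label{eq:cost}
 \gamma\nu\in\Lambda_{\ell d}[[t]]\quad\text{for every word $\gamma$ of length at most $\ell$.}
\end{equation}

\smallskip\noindent\emph{Reaching the brackets.}
Work in the free Lie algebra over $\mathbb Q$ on the symbols $X_j(v_i)$, graded by weight. Let $\mathfrak h_w$ consist of the $Y$ of weight $w$ such that some word has logarithm $qYt^w+O(t^{w+1})$ with $q\in\mathbb Q^\times$. Products and powers show that $\mathfrak h_w$ is a subspace. Group commutators show that $[\mathfrak h_w,\mathfrak h_{w'}]\subseteq\mathfrak h_{w+w'}$.

Put $\gamma_1=\sigma_{v_i}$ and $\gamma_{k+1}(t)=\gamma_k(2t)\gamma_k(t)^{-2^k}$. Then $\log\gamma_w=O(t^w)$, and modulo commutators its $t^w$-coefficient is $\prod_{1\le k<w}(2^w-2^k)X_w(v_i)/w$. By induction, $\mathfrak h_w$ contains every element of weight $w$. For the finitely many brackets of weight at most $n^2$, words of length at most $\ell=\ell(n)$ suffice.

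Choose a basis $\xi_1,\dots,\xi_n$ of $L$ among these brackets, and let $\log\gamma=q\xi_lt^w+O(t^{w+1})$. The coefficient of $t^{wk}$ in $\gamma\nu$ is $q^k\xi_l^k\nu/k!$ modulo $\Lambda_{k-1}$. By \eqref{eq:cost}, $\xi_l^k\nu\in\Lambda_{k-1}$ for $k>\ell d$. Hence $\Lambda_m=\Lambda_{n\ell d}$ for all $m\ge n\ell d$. With $k_0:=n^3\ell d$ this module is $\Lambda$, so $L\Lambda\subseteq\Lambda$. It is a lattice because the derivatives of $\nu$ of order at most $d$ span $\F^N$.

\smallskip\noindent\emph{Counting.}
Suppose that $\xi\nu\in\Lambda$ for some $\xi\notin L$. A multiple $\eta_n\in L\setminus\fm L$ of $\xi$ then has $\eta_n\nu\in\fm\Lambda$. Complete it to a basis $\eta_1,\dots,\eta_n$ of $L$. The $N$-dimensional space $\Lambda/\fm\Lambda$ is spanned by the $\eta^\alpha\nu$ with $|\alpha|\le n\ell d$ and $\alpha_n=0$. Therefore
\[
 \binom{n+d}{n}\le(n\ell d+1)^{n-1}.
\]
Since $\ell$ does not depend on $d$, we can fix $d=d(n)$ so that this is false.
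\end{proof}

\begin{Lem}
Condition $(*)$ always holds.
\end{Lem}

\begin{proof}
For $\rho\le1$ in the divisible hull of the value group, consider the quantities $\rho^{w_1+\dots+w_n}|\det(Y_1,\dots,Y_n)|_\cO$, where $Y_l$ is a bracket of weight $w_l$. Let $m_0(\rho)$ be their maximum when all $w_l\le n^2$. Let $m_1(\rho)$ be their maximum when $n^2<w_1\le n^2+n$ and the other weights are at most $n^2$.

By Cramer's rule, $(*)$ says that $m_1(1)\le m_0(1)$. Suppose this fails. For small $\rho$ we have $m_1(\rho)<\rho^n|\det(v_1,\dots,v_n)|_\cO\le m_0(\rho)$. Both functions are continuous and piecewise monomial, so $m_1(\rho)=m_0(\rho)$ for some $\rho<1$.

Adjoin an indeterminate $\tau$ with $\partial_l\tau=0$, and put $|\sum f_k\tau^k|_\cO:=\max|f_k|_\cO\rho^k$. Contractive derivations remain contractive. Replacing $v_i$ by $\tau v_i$ preserves the hypotheses and multiplies brackets of weight $w$ by $\tau^w$. The new fields satisfy $(*)$, so Lemma~\ref{lem:chain} gives matched lattices $L,\Lambda$ for them. Since $m_1(\rho)=m_0(\rho)$, some bracket $Y$ of weight greater than $n^2$ lies in $L\setminus\fm L$. It involves more than $n$ generators.

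Now $\xi f\in\fm f$ for all $\xi\in L$ and all $f$. Hence $L/\fm L$ is a Lie algebra of dimension $n$ over the residue field, acting linearly on $\Lambda/\fm\Lambda$. The action is faithful because the lattices are matched. Choose a basis of $\Lambda$ in echelon form, $e_k=(0,\dots,0,f_k,*,\dots,*)$ with $f_k$ in place $k$. Then $\xi e_k\in\fm e_k+\sum_{l>k}\cO e_l$. So $L/\fm L$ acts by strictly triangular matrices and is nilpotent. As it has dimension $n$, its brackets of length greater than $n$ vanish. This contradicts $Y\notin\fm L$.
\end{proof}

\section{Proof of Proposition \ref{prop:gauge}}\label{sec:gauge}

\begin{Lem}\label{lem:typical}
Let $f$ be a tame function and $v$ a tame visible field on $S$. Let $m\ge1$ and $K\ge2$. For all $x\in S$ outside a set of measure $\poly_m(E)K^{-1/m}|S|$, the maps $f,v$ are $C^m$ near $x$, the coefficients of the characteristic polynomial of $Dv(x)$ are at most $K$ in absolute value, and
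\[
 \Big|\frac{d^j}{dt^j}f(x+tv(x))\big|_{t=0}\Big|\le K|f(x)|,\qquad j\le m.
\]
\end{Lem}

\begin{proof}
The claim about $Dv$ follows from \eqref{eq:area} for the maps $x+tv(x)$, $0\le t\le1$, and Chebyshev's inequality.

Near almost every point, $f$ is analytic and either vanishes identically or satisfies $P(x,f(x))=0$. Here $P(x,y)$ is a fixed squarefree polynomial of degree $p\le\poly(E)$ that is not divisible by $y$. Let $Q(x)\not\equiv0$ be the product of its leading coefficient, constant coefficient and discriminant with respect to $y$.

For $R\le1$, let $B$ be the set of $x\in S$ such that $Q(x+\zeta v(x))=0$ for some $\zeta\in\mathbb C$ with $|\zeta|<R$. Choose $\zeta(x)$ tamely, write $\zeta v/R=w_1+iw_2$, and put
\[
 q_x(s,t):=\det(I+sDw_1+tDw_2).
\]
The map $x+\zeta(x)v(x)$ takes values in $\{Q=0\}$, so $q_x(R,iR)=0$ for almost every $x\in B$. Since $q_x(0,0)=1$, we get $\int_{[0,1/2]^2}|q_x|\ge c/R$. Also $x+sw_1+tw_2\in S$ for $s,t\in[0,1/2]$. So \eqref{eq:area} gives $|B|\le\poly(E)R|S|$.

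For almost every $x\notin B$, the germ $g(t)=f(x+tv(x))$ either vanishes or continues to a holomorphic function without zeros on $|t|<R$. If $g$ is not constant, it takes each value $y$ at most $p$ times. Indeed, either $P(x+tv(x),y)$ is a nonzero polynomial in $t$, or $y$ is another branch, which never meets $g$. So the image of $\log g$ contains no disc of radius greater than $\pi p$. Bloch's theorem gives $|g'/g|\le Cp/R$ on $|t|<R/2$. Cauchy's estimates on a disc of radius $cR/p$ then give $|g^{(j)}(0)|\le C_m(p/R)^j|g(0)|$. Take $R=C_mpK^{-1/m}$; if this exceeds $1$, the lemma is trivial.
\end{proof}

\noindent\emph{The map $G$ and the set $\Omega_K$.}
A \emph{construction} is a first-order formula in the language of ordered rings, with a predicate for $S$ and a constant for $K$, that defines a map on $\R^n$ for every $(S,K)$. We assign a default value wherever a recipe is undefined. There are countably many constructions, each gives tame maps, and they are closed under differentiation and choice.

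Construct visible fields $v_1,\dots,v_n$ whose determinant, at each point, is at least half of the supremum over visible $n$-tuples. Every visible vector is then $\sum c_iv_i$ with $|c_i|\le2$. Where the $v_i$ are sufficiently differentiable, define $G\in\mathcal B$ by
\begin{equation}\label{eq:G}
 (G^{\mathsf T}G)^{-1}=\sum_{|I|\le k_0}(X^I\nu)(X^I\nu)^{\mathsf T}.
\end{equation}

Enumerate the pairs $(f,v)$ of constructions in which $f$ is real-valued and $v$ is always visible. Call $x\in S$ \emph{$m$-typical} if the conclusion of Lemma~\ref{lem:typical} holds at $x$ for the first $m$ pairs. We claim that for some $m=m(n)$, the conclusions of the proposition hold with $C=m$ at all $m$-typical points. These points then form the required $\Omega_K$, with $a=1/m$.

\smallskip\noindent\emph{Passing to a valued field.}
Suppose instead that for each $m$ there is a counterexample $(S_m,K_m,x_m)$. Fix a nonprincipal ultrafilter. Let $\F$ be the subfield of the ultrapower of $\R$ formed by the classes of the sequences $(f(x_m))_m$, where $f$ is a construction. It contains $K=(K_m)$ and the coordinates of $x=(x_m)$. Put
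\[
 \cO:=\{f\in\F:|f|\le K^C\text{ for some }C\in\mathbb N\}.
\]
This is a valuation ring in which $K$ is a unit. Until the end of this section, statements refer to almost all $m$, and exponents $C$ may depend on the sequence but not on $m$. It suffices to prove (i) and (ii) in this sense.

Every construction is differentiable to any fixed order near $x$. If $f(x)=0$, typicality along $v_1,\dots,v_n$ gives $Df(x)=0$. So the $\partial_l$ are well defined on $\F$. Typicality also gives $H_jf\in\cO f$, so the $X_j(v_i)$ are contractive by \eqref{eq:rec}, and it bounds the characteristic polynomials. Proposition~\ref{prop:lattice} provides matched lattices $L,\Lambda$.

By \eqref{eq:G}, the vectors $u_I=GX^I\nu$ satisfy $\sum u_Iu_I^{\mathsf T}=I$. Hence $G\Lambda=\cO^N$, and in particular $|G\nu|\le K^C$. Put $|u|_y:=|G(y)\partial_u\nu(y)|$. Then $L=\{u\in\F^n:|u|_x\in\cO\}$.

Let $\xi\in L$. It preserves $\Lambda$, which contains the columns of $G^{-1}$, so $(\xi G)G^{-1}=-G\,\xi(G^{-1})$ has entries in $\cO$. For a basis $\xi_1,\dots,\xi_n$ of $L$, the element
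\[
 \det(\xi_1,\dots,\xi_n)\,\omega=\xi_1\nu\wedge\dots\wedge\xi_n\nu
\]
of $\bigwedge^n\Lambda$ is nonzero modulo $\fm$. Since $\xi$ preserves $\bigwedge^n\Lambda$ and is contractive, $|G\,\xi\omega|\in\cO|G\omega|$. Extremal vectors $u$ can be chosen by constructions. We conclude that at $y=x$,
\begin{gather}
 \|\partial_uG\,G^{-1}\|\le K^C|u|_y,\qquad |G\partial_u\omega|\le K^C|u|_y|G\omega|\qquad\text{for all }u,\label{eq:lip}\\
 |v|_y\le K^C\qquad\text{for all visible }v.\label{eq:vis}
\end{gather}
This proves (i).

\smallskip\noindent\emph{The volume bound.}
Fix such a $C$. Let $U$ be the set of $y\in S$ near which $G$ is $C^1$ and at which \eqref{eq:lip} and \eqref{eq:vis} hold. Construct a map $y\mapsto z(y)\in\partial U$ minimizing $|G(y)(\nu(z)-\nu(y))|$. Since $\dim\partial U<n$, we have $\det Dz(x)=0$.

If $\nu\circ z-\nu\in\fm\Lambda$, then $\xi_l(\nu\circ z)\equiv\xi_l\nu$ modulo $\fm\Lambda$. These $n$ vectors would be independent, so $Dz(x)$ would be invertible. Hence, for some $C'\ge C$,
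\begin{equation}\label{eq:dist}
 |G(x)(\nu(y)-\nu(x))|\ge K^{-C'}\qquad\text{for all }y\in\partial U.
\end{equation}

Let $r=cK^{-C'}$ with $c$ small, and consider a path $y(s)$ from $x$ with $\int|y'|_y\,ds\le r$. While it remains in $U$, \eqref{eq:lip} and Gr\"onwall's inequality show that $G(y)\sim_2G(x)$, and that $|G(x)(\omega(y)-\omega(x))|$ is a small multiple of $J:=|G(x)\omega(x)|$. In particular $|G(x)(\nu(y)-\nu(x))|\le2r$. By \eqref{eq:dist}, the path never reaches $\partial U$.

Let $\pi:\R^n\to\R^n$ consist of the $n$ coordinates of $y\mapsto G(x)\nu(y)$ with the largest Jacobian at $x$. Along these paths $|\det D\pi|$ is comparable to $J$, so by Cramer's rule $|u|_y$ is comparable to $|D\pi\,u|$. Therefore every segment of length $cr$ starting at $\pi(x)$ lifts to such a path. By the change of variables formula, $\{y\in S:G(y)\sim_2G(x)\}$ has measure at least $cr^n/J$. This proves (ii) and gives the contradiction. \qed

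\begin{Rem}\label{rem:straight}
Call $u\in\F^n$ \emph{straight} if all $X_j(u)$ lie in $L$ and the characteristic polynomial of $Du$ has coefficients in $\cO$. Every constructed visible field $u$ is straight. The second condition is part of typicality. For the first, \eqref{eq:vis} shows that $x+tu$, $0\le t\le K^{-C''}$, is one of the paths above when $C''$ is large. So the polynomial $G(x)\nu(x+tu)$ is bounded by $K^C+2r$ on this interval, and all $H_j\nu$ lie in $\Lambda$. Induction in \eqref{eq:rec} gives $X_j(u)\nu\in\Lambda$, that is, $X_j(u)\in L$.
\end{Rem}

\section{Proof of Proposition \ref{prop:three}}

We argue by contradiction as in Section~\ref{sec:gauge} and keep $\F,L,\Lambda$. Write $\nabla_\xi w$ for the coordinatewise derivative of $w\in\F^3$. Let $V\subseteq\F^3$ be spanned over $\cO$ by the $X^Ix$ with $1\le|I|\le k_0$. Projecting $\Lambda$ to the coordinates $(1,x)$ shows that $V$ is the smallest $\cO$-module that contains $L$ and is stable under $\nabla_L$. Since $x\in\cO^3$, we have $V\subseteq\cO^3$.

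Choose a basis $e_1,e_2,e_3$ of $V$ such that the $\beta_le_l$ form a basis of $L$, with $|\beta_1|_\cO\ge|\beta_2|_\cO\ge|\beta_3|_\cO$. Put $\beta:=\beta_3$. The next lemma reflects the fact that a non-planar surface has at most two rulings.

\begin{Lem}\label{lem:rulings}
For straight $u\notin\fm V$, the lattice $M(u):=\cO u+\beta V\subseteq L$ satisfies $\nabla_{M(u)}M(u)\subseteq M(u)$. At most two lattices arise in this way.
\end{Lem}

\begin{proof}
If $\beta$ is a unit then $M(u)=V=L$. So assume $\beta\in\fm$. Note that $X_{j+1}(v)=-\nabla_{X_j(v)}v$. If all $v_i$ were in $\fm V$, then all brackets would be too, and $V\subseteq\fm V$. So some $v=v_i$ is not in $\fm V$. It follows that $\beta_1$ is a unit and $L\subseteq\cO v+\beta_2V$. The latter module is stable under $\nabla_v$, and hence under $\nabla_L$, because $\nabla_\xi v=\nabla_v\xi+[\xi,v]$. So it equals $V$, and $\beta_2$ is a unit.

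Let $\theta:V\to\cO/\beta\cO$ be the $e_3$-coordinate, whose kernel is $L$. Put $\II(\xi,\xi'):=\theta(\nabla_\xi\xi')$. This is a symmetric bilinear form on $L/\beta V\cong(\cO/\beta\cO)^2$. For straight $u$,
\begin{equation}\label{eq:isotropic}
 \II(u,u)=\II(\nabla_uu,u)=0.
\end{equation}

Suppose that $\II$ is degenerate modulo $\fm$. Let $R\subseteq L$ be the preimage of its radical, and put $L':=L+\fm V$. For $\xi'\in L$, the conditions $\xi'\in R$, $\nabla_{\xi'}L'\subseteq L'$ and $\nabla_L\xi'\subseteq L'$ are equivalent. Isotropic vectors of a degenerate binary form lie in its radical, so $v_i\in R$. For $\xi',\xi''\in R$ and $\xi\in L$,
\[
 \nabla_\xi\nabla_{\xi'}\xi''=\nabla_{\xi'}\nabla_\xi\xi''+\nabla_{[\xi,\xi']}\xi''\in L'.
\]
Hence $R$ contains all generators and brackets, so $R=L$. Then $L'$ is stable under $\nabla_L$ and equals $V$, contrary to $\beta\in\fm$.

So $\II$ is nondegenerate. By \eqref{eq:isotropic}, a straight $u\notin\fm V$ is part of a hyperbolic basis of $L/\beta V$. Every isotropic vector that is nonzero modulo $\fm$ is a unit multiple of one of the two basis vectors. This gives the second assertion. Moreover, $M:=M(u)$ is the $\II$-orthogonal complement of $u$ in $L$, so $\nabla_uu\in M$ by \eqref{eq:isotropic}.

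Take a basis $u,e,e'$ of $L$ with $e'=\beta e_3$. Then $u,\beta e,e'$ is a basis of $M$. We have $\nabla_L(\beta V)\subseteq\beta V$ and $\nabla_{\beta e}u\in\beta V$, so it remains to show that $\nabla_{e'}u\in M$. This vector equals $\nabla_ue'+[e',u]$, so it lies in $L$. Let $h$ be its $e$-coordinate.

In the basis $u,e,e'$, all entries of $Du$ lie in $\cO$ except the $e'$-coordinate of $\nabla_eu$. That entry is a unit divided by $\beta$, since $\II(e,u)$ is a unit. The sum of the principal $2\times2$ minors of $Du$ lies in $\cO$, because $u$ is straight. Hence $h/\beta\in\cO$, as required.
\end{proof}

A constructed visible field $u$ with $|u(x)|\ge1/10$ is straight by Remark~\ref{rem:straight}, and it is not in $\fm V$. As in \eqref{eq:G}, the finite spanning sets of $L$ and $V$ give constructed Euclidean norms for these lattices. Comparing them gives a construction for $\beta$, up to a unit, and hence a norm for $M(u)$.

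Among the visible vectors of length at least $1/10$, construct any $u^+$, and then a vector $u^-$ whose $M(u^+)$-norm is at least half of the supremum. Set both to zero where there are no such vectors. Put $M^\pm:=M(u^\pm)$. By Lemma~\ref{lem:rulings}, every constructed vector of this kind lies in $M^+\cup M^-$. Apply this to one that nearly maximizes the smaller of the two norms. It follows that every visible vector of length at least $1/10$ has one of its two norms at most $K^C$.

For $d=1$, Lemma~\ref{lem:rulings} shows that $M^\pm$ is matched with $\Lambda^\pm:=\cO(1,x)+\{0\}\times M^\pm$. Construct $G^\pm$ with $G^\pm\Lambda^\pm=\cO^4$ as in \eqref{eq:G}. The proofs of \eqref{eq:lip} and (ii), with \eqref{eq:vis} omitted from the definition of $U$, use only that the lattices are matched. So they apply to $G^\pm$. Together with the previous paragraph, \eqref{eq:lip} gives the required form of (i). \qed

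\section{Proof of Proposition \ref{prop:clusters}}

We need an explicit form of the fact that $\mathcal B$ has finite Nagata dimension; compare \cite{LS}.

\begin{Lem}\label{lem:nagata}
For $R\ge2$ there is a countable family $\mathcal Q$ of subsets of $\mathcal B$, of complexity at most $C$, such that:
\begin{enumerate}
\item[(a)] each $G\in\mathcal B$ lies in at most $C$ members;
\item[(b)] $G\sim_{R^C}G'$ whenever $G$ and $G'$ lie in a common member;
\item[(c)] each set $\{G':G'\sim_RG\}$ is contained in a member.
\end{enumerate}
\end{Lem}

\begin{proof}
Among unipotent upper triangular matrices, let $F(s)$ be given by $|g_{ij}|\le sR^{3(j-i)}$, and let $\Gamma$ be the subgroup given by $g_{ij}\in R^{3(j-i)}\mathbb Z$. Then $F(1)F(1)\subseteq F(N)$. Reducing one superdiagonal at a time shows that $F(1)\Gamma$ is the whole unipotent group. For $\gamma\in\Gamma$ and a diagonal matrix $h_0$ with diagonal entries in $R^{\mathbb Z}$, take the member
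\[
 \{hg\gamma h_0:\ h\text{ diagonal},\ R^{-2}\le h_{ll}\le R^2,\ g\in F(N)\}.
\]
Property (b) is immediate. A given $G$ allows at most $5^N$ choices of $h_0$. For each of them, any two choices of $\gamma$ differ by an element of $\Gamma\cap F(N)^{-1}F(N)$. The size of this finite set does not depend on $R$, as conjugation by a diagonal matrix shows. This gives (a).

For (c), write $G=hg\gamma h_0$ with $1\le h_{ll}\le R$ and $g\in F(1)$. If $G'=h'g'\gamma h_0\sim_RG$, then $R^{-1}\le h'_{ll}\le R^2$, and $g'g^{-1}=h'^{-1}G'G^{-1}h$ has entries at most $R^3$. So $g'\in F(N)$.
\end{proof}

For $k\ge1$ put $K=2^k$ and $S_k:=\Omega_{2^k}\setminus\Omega_{2^{k-1}}$, with $\Omega_1:=\emptyset$. These sets cover almost all of $S$, and $|S_k|\le\poly(E)K^{-a}|S|$. Given $T$, choose $k$ with $|T\cap S_k|\ge|T|/(2k^2)$, and let $G$ be the corresponding map.

\smallskip\noindent\emph{The variation of $G$ on part of $T$.}
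By John's theorem, after an affine change of coordinates $B(0,1/n)\subseteq\overline T\subseteq\overline{B(0,1)}$. Apply Lemma~\ref{lem:typical} in $B(0,3)$, with $m=1$, to the diagonal entries of $G$ and the coordinate fields on the unit ball. It gives $|\nabla\log G_{ll}|\le\poly(E,k)$ for all $l$ on at least half of $T\cap S_k$.

The set where this holds is the intersection of $T$ with a tame set. By Theorem~\ref{fact:wongkew} and convexity, it contains a ball $B(y,3\rho)$ with $\rho=1/\poly(E,k)$. We take $\rho$ so small that $\rho|\nabla\log G_{ll}|\le1$ on this ball.

If $|v|\le\rho$, then $v$ is visible at each point of $[y,y+v]$. By (i), $G(t):=G(y+tv)$ solves $G'=\Theta(t)G$ on $[0,1]$, where $\Theta$ is upper triangular, $\|\Theta\|\le K^C$ and $|\Theta_{ll}|\le1$. Solving this triangular system one row at a time, in both time directions, gives $G(y+v)\sim_{K^{C_1}}G(y)$ for a constant $C_1$.

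\smallskip\noindent\emph{The clusters.}
Return to the original coordinates, and apply Lemma~\ref{lem:nagata} with $R=2K^{C_1}$. For $Q\in\mathcal Q$ put
\[
 A_Q:=\{x\in S_k:\text{every }G'\sim_2G(x)\text{ lies in }Q\},\qquad S_Q:=\{x\in S:G(x)\in Q\}.
\]
By (a), $\sum|A_Q|\le C|S_k|$ and $\sum|S_Q|\le C|S|$. By (c), some $A_Q$ contains the part of $T$ corresponding to $B(y,\rho)$.

Discard the empty $A_Q$, and fix $G_Q\in Q$. By (b) and (ii), on $A_Q$ we have $|G_Q\nu|\le K^C$ and $|G_Q\omega|\ge K^{-C}/|S_Q|$. Split $A_Q$ into $\binom Nn$ pieces according to which $n$ coordinates of $K^{-C}G_Q\nu$ have the largest Jacobian, and let $P$ consist of these coordinates. The pieces are clusters with $\mu=K^{C_2}|S_Q|$. They satisfy \eqref{eq:clusters} with $b=C_2+a$, and we may assume $b\ge1$.

\smallskip\noindent\emph{Tubes in $\R^3$.}
Use Proposition~\ref{prop:three} instead. Keep only the points of $S_k$ with a visible vector of length at least $1/10$, and form clusters for both $G^+$ and $G^-$. For a tube $T$ with center $p$, put $Z:=\frac12(T-p)$ and work with $p+Z$ in place of $T$.

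All vectors of $Z$ are visible at interior points of $p+Z$, and a fixed proportion of them have length at least $1/10$. So at each such point of $S_k$, for one of the signs, the symmetric convex set of vectors satisfying (i) contains a fixed proportion of $Z$. It therefore contains $cZ$. The points where a given sign has this last property form a tame set, and one sign serves for half of the measure. The argument above uses (i) only for $v\in Z$, so it applies to this half. \qed

\section{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Apply Proposition~\ref{prop:clusters} to the interior of $S$. Fix an integer $r\ge2bn(n+1)/a$. Let $(A,P,\mu)\in\mathcal A_k$ and $\rho=2^{-bk}$. We first cover $A$ by at most $m_k=\poly(E,k)\rho^{-n/r}$ sets of complexity at most $C$, each of measure at most $\poly(E)(|A|+\rho\mu)$.

By B\'ezout's theorem and the area formula, for measurable $Y\subseteq\R^n$,
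\begin{equation}\label{eq:bezout}
 \big|P^{-1}(Y)\cap\{\mu|\det DP|\ge s\}\big|\le d^n\mu|Y|/s.
\end{equation}
So a single set, of measure at most $C\rho\mu$, covers the part of $A$ where $\mu|\det DP|\ge1/\rho$.

For each of the $O(k)$ dyadic values $1\le s<1/\rho$, let $Y_s$ be the image under $P$ of the part of $A$ where $s\le\mu|\det DP|<2s$. Then $|Y_s|\le2s|A|/\mu$. Parametrize $Y_s$ by Theorem~\ref{fact:yg}, and cut the domains into cubes of side about $c\rho^{1/r}$. On each cube the map is within $\rho$ of a Taylor polynomial of degree less than $r$.

The $\rho$-neighborhoods $Y$ of the images of these polynomials on the cubes cover $Y_s$, and have complexity at most $C$. Each lies within $2\rho$ of $Y_s$, so $|Y|\le|Y_s|+\poly(E)\rho$ by Theorem~\ref{fact:wongkew}. The corresponding sets in \eqref{eq:bezout} complete the cover of $A$.

Every convex body in $S$ has a proportion at least $\theta_k=1/(m_k\poly(E,k))$ of its measure in one of these sets $W$, for some $k$. It is therefore contained in the set $W^{\theta_k}$ of Proposition~\ref{prop:halo}, whose complexity is at most a constant $E_0(n)$. By \eqref{eq:clusters} and the choice of $r$, the total measure of these sets is at most
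\[
 \sum_k\poly(E,k)\,m_k^{n+1}2^{-ak}|S|\le\sum_k\poly(E,k)2^{-ak/2}|S|\le\poly(E)|S|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Intersect $S$ with a ball containing all members of $\T$, and apply Theorem~\ref{thm:cover} to $S^\lambda$. Every $T$ with $|T\cap S|\ge\lambda|T|$ lies in some $W_i$. So the sum of their measures is at most
\[
 \Delta_{E_0}(\T)\sum_i|W_i|\le\poly(E)\,\Delta_{E_0}(\T)\,\lambda^{-n}|S|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
We first show that if $A$ is a tame subset of a convex body $\Pi\subseteq B(0,10)$ and $0<\rho\le1$, then
\begin{equation}\label{eq:box}
 \sum_{T\in\T:\ T\subseteq A}|T|\le C_\varepsilon\rho^{-\varepsilon}\poly(E)\,\Dc(\T)\,(|A|+\rho|\Pi|).
\end{equation}
Enlarge $\Pi$ to a rectangular box of comparable measure with sides $l_i\le C$, and let $\Pi_0$ be its translate centered at $0$. By Theorem~\ref{fact:wongkew}, the tame set $A':=A+\rho\Pi_0$ has measure at most $|A|+\poly(E)\rho|\Pi|$.

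Put $\rho':=\max(\rho,\delta)$. Let $\Phi$ be the linear map that stretches the $i$th axis of the box by $\rho'/\max(\delta,\rho l_i)\ge c$. Then $\Phi(\Pi)$ has diameter at most $C$. For $T\subseteq A$, the image of its axis has length between $c$ and $C$. Extend these images to segments of one common length, and let $T^*\supseteq\Phi(T)$ be their $\rho'$-neighborhoods.

The set $\Phi(T+\rho\Pi_0)$ contains the $c\rho'$-neighborhood of the image of the axis, and hence a fixed proportion of $T^*$. Proposition~\ref{prop:halo} gives $|\bigcup T^*|\le\poly(E)|\Phi(A')|$. Also $\Dc(\{T^*\})\le\Dc(\T)|T^*|/|\Phi(T)|$. Theorem~\ref{fact:wz} now gives \eqref{eq:box}.

To prove the theorem, replace $S$ by $S^\lambda$. It then suffices to count the tubes contained in $S$. Cover $\R^3$ by boundedly overlapping balls of radius $10$ so that each tube lies in one of them. Treating each ball separately, we may assume $S\subseteq B(0,10)$. Apply Proposition~\ref{prop:clusters}, with $d=1$, to the interior of $S$.

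For $(A,P,\mu)\in\mathcal A_k$ the map $P$ is affine, so $A$ lies in a parallelepiped of measure at most $8\mu$. By Proposition~\ref{prop:halo}, the tubes assigned to this cluster lie in a tame set of measure at most $\poly(E,k)|A|$, inside a parallelepiped of measure at most $\poly(E,k)\mu$. Intersect both with $B(0,10)$, and apply \eqref{eq:box} with $\rho=2^{-bk}$ and $\varepsilon=a/(2b)$. Summing with \eqref{eq:clusters},
\[
 \sum_{T\subseteq S}|T|\le\Dc(\T)\sum_k\poly(E,k)2^{-ak/2}|S|\le\poly(E)\,\Dc(\T)\,|S|.\qedhere
\]
\end{proof}

\end{document}
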